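\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\theoremstyle{plain}
\newcounter{theoremintro}
\newtheorem{theoremi}[theoremintro]{Theorem}
\newtheorem{corollaryi}[theoremintro]{Corollary}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Ddim}{Ddim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title{The marker property is detected in mean dimension zero}
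\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an aperiodic homeomorphism of a compact metrizable space has the marker property if and only if Gromov's mean dimension and Meyerovitch's dynamical dimension agree on all of its subsystems, and if and only if all of its subsystems of mean dimension zero have the small boundary property. The reason is that, in any action of an infinite amenable group, all of the mean dimension can be removed by deleting the orbits through an open set of arbitrarily small capacity. We also prove that every pair $0 \le a \le b \le \infty$ occurs as the mean dimension and the dynamical dimension of an aperiodic homeomorphism. In particular, the two can be finite and different, which answers a question of Shi.
\end{abstract}


\maketitle

\section{Introduction}

Mean dimension, introduced by Gromov \cite{Gro99} and developed by Lindenstrauss and Weiss \cite{LinWei00}, counts the number of parameters per unit of time needed to describe a long piece of an orbit. To extract structural information from it, one usually has to cut the orbits into long pieces in a way that depends continuously on the point. In ergodic theory such a cutting is supplied by the Rokhlin lemma. In topological dynamics it is a hypothesis, known as the marker property.

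Let $T$ be a homeomorphism of a compact metrizable space $X$. Call a set $A \subset X$ \emph{$N$-separated} if $A \cap T^jA = \emptyset$ for $0 < j < N$. The system $(X,T)$ has the \emph{marker property} \cite{Gut15} if for every $N$ there is an $N$-separated open set $W$ with
$$X = \bigcup_{j \in \Zb} T^jW.$$
Such a system is \emph{aperiodic}, that is, it has no periodic points. Every extension of an infinite minimal system has the marker property.

Two central theorems of the subject rest on this hypothesis. The first says that mean dimension zero implies the small boundary property (Lindenstrauss \cite{Lin99}; see \cite{GutLinTsu16} for this generality). The second says that a system with $\mdim(X) < d/2$ embeds into the cubical shift $([0,1]^d)^\Zb$ \cite{GutTsu20, GutQiaTsu19}. Aperiodic systems without the marker property were found only recently, by Tsukamoto, Tsutaya and Yoshinaga \cite{TsuTsuYos22} and by Shi \cite{Shi23}. Dranishnikov and Levin \cite{DraLev25} then used the equivariant Sullivan conjecture to build an aperiodic isometry which embeds into no cubical shift, disproving a conjecture from \cite{LinTsu14}. To account for this example, Meyerovitch \cite{Mey26} defined the \emph{dynamical dimension} $\Ddim(X) \ge \mdim(X)$ (see Definition \ref{dim-def}). It vanishes exactly for the systems with the small boundary property, and Shi \cite{Shi26b} proved that $\Ddim(X) < d/2$ always suffices for an embedding into $([0,1]^d)^\Zb$. Both theorems therefore hold whenever $\mdim(X) = \Ddim(X)$, and this equality follows from the marker property \cite{Mey26}. Shi asked how much further it extends.

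\begin{question}[{\cite[Section 10, (3)]{Shi26a}}]
Are there general hypotheses on an aperiodic system which ensure that $\mdim(X) = \Ddim(X)$ in the absence of the marker property? Can the two invariants of an aperiodic system be finite and different?
\end{question}

The examples discussed in \cite{Shi26a} lie at two extremes. For the Dranishnikov--Levin system one has $\mdim = 0$ and $\Ddim = \infty$. The system studied in \cite{Shi26a} also lacks the marker property, but its two invariants are finite and equal.

We show that no condition which passes to subsystems can ensure the equality unless it already implies the marker property.

\begin{theoremi}
\label{MainThm}
For an aperiodic homeomorphism $T$ of a compact metrizable space $X$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(X,T)$ has the marker property.
\item $\mdim(Y) = \Ddim(Y)$ for every subsystem $Y \subset X$.
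\item Every subsystem of mean dimension zero has the small boundary property.
\item Every subsystem of mean dimension zero has the marker property.
\end{enumerate}
\end{theoremi}

Thus the hereditary form of Lindenstrauss's theorem characterizes the marker property. We make no attempt to describe the systems for which the equality holds just for $X$ itself, since every aperiodic system is a clopen subsystem of such a one (Remark \ref{enlarge-remark}).

Theorem \ref{MainThm} is deduced from a fact about arbitrary actions of amenable groups, in which neither freeness nor finiteness of the mean dimension is assumed.

\begin{theoremi}
\label{DeletionThm}
Let a countably infinite amenable group $G$ act on a compact metrizable space $X$, and let $\eps > 0$. There is an open set $U \subset X$ such that $\mu(U) \le \eps$ for every invariant Borel probability measure $\mu$, and such that $X \setminus \bigcup_{g \in G} gU$ is either empty or has mean dimension zero.
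\end{theoremi}

For a minimal system of positive mean dimension nothing is left after the deletion. The point is that the obstruction to having markers survives it. This already answers the second part of the question.

\begin{corollaryi}
\label{GapCor}
Every aperiodic system with finite dynamical dimension and without the marker property has a subsystem $Y$ with
$$0 = \mdim(Y) < \Ddim(Y) < \infty.$$
\end{corollaryi}

In particular, such a subsystem sits inside the example of \cite{Shi26a}. A quantitative version of the argument determines all possible values of the two invariants.

\begin{theoremi}
\label{ValuesThm}
For every $d \ge 4$ there is an aperiodic subsystem $X_d$ of $([0,1]^d)^\Zb$ with $\mdim(X_d) = 0$ and $\Ddim(X_d) \ge d-3$ which does not embed into $([0,1]^{d-3})^\Zb$. Moreover, for all $0 \le a \le b \le \infty$ there is an aperiodic system with mean dimension $a$ and dynamical dimension $b$.
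\end{theoremi}

\section{Preliminaries}

Throughout, $G$ is a countably infinite discrete amenable group acting by homeomorphisms on a nonempty compact metrizable space $X$, and $M_G(X)$ is the set of invariant Borel probability measures. A \emph{subsystem} is a nonempty closed invariant subset. When $G = \Zb$ we write $T$ for the generator. All open covers are finite, and $\cV \succ \cU$ means that $\cV$ is an open cover which refines $\cU$.

\begin{definition}[\cite{LinWei00}, \cite{Mey26}]
\label{dim-def}
For an open cover $\cV$ and a point $x \in X$ put
$$\ord(\cV, x) = \abs{\{V \in \cV \colon x \in V\}} - 1.$$
This is a nonnegative lower semicontinuous function of $x$. For an open cover $\cU$ and a finite set $F \subset G$ put $\cU^F = \bigvee_{g \in F} g^{-1}\cU$. The \emph{mean dimension} and the \emph{dynamical dimension} of the action are
\begin{align*}
\mdim(X) &= \sup_{\cU} \lim_{n \to \infty} \frac{1}{\abs{F_n}} \min_{\cV \succ \cU^{F_n}} \max_{x \in X} \ord(\cV, x),\\
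\Ddim(X) &= \sup_{\cU} \inf_{\cV \succ \cU} \sup_{\mu \in M_G(X)} \int_X \ord(\cV, x)\, d\mu(x).
\end{align*}
Here $(F_n)$ is a F{\o}lner sequence. The limit exists and does not depend on the choice of the sequence.
\end{definition}

\begin{definition}
The \emph{capacity} of a Borel set $A \subset X$ is
$$\capa(A) = \sup_{\mu \in M_G(X)} \mu(A).$$
The action has the \emph{small boundary property} if the open sets whose boundaries have capacity zero form a base of the topology.
\end{definition}

Neither invariant increases on passing to a subsystem. If $X$ is a disjoint union of finitely many subsystems, then each invariant of $X$ is the maximum of its values on the pieces. Besides these consequences of the definition, we use the following results.

\begin{theorem}[{\cite[Sections 6 and 9]{Mey26}}]
\label{Mey-thm}
Every action satisfies $\mdim(X) \le \Ddim(X)$, and $\Ddim(X) = 0$ if and only if the action has the small boundary property. If $G = \Zb$ and $(X,T)$ has the marker property, then $\mdim(X) = \Ddim(X)$.
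\end{theorem}

Two compactness arguments will be needed more than once.

\begin{remark}
\label{compactness-remark}
(a) If $K$ is closed and $\capa(K) < c$, then $K$ has an open neighbourhood of capacity less than $c$. Otherwise, writing $K_n$ for the closed $1/n$-neighbourhood of $K$, there are $\mu_n \in M_G(X)$ with $\mu_n(K_n) > c - 1/n$. A weak$^*$ limit point $\mu$ of $(\mu_n)$ satisfies $\mu(K_n) \ge c$ for all $n$, and so $\mu(K) \ge c$.

(b) If an open set $W$ meets every orbit, then there is a closed set $K \subset W$ finitely many translates of which cover $X$. To see this, write $W$ as an increasing union of the interiors of closed subsets of $W$ and pass to a finite subcover.
\end{remark}

\section{Main results}

Our first lemma produces covers which resolve an arbitrarily large window $F$ and whose average order is bounded independently of $F$. The device is to use disjoint sets of thresholds at different elements of $F$. It goes back to Kolmogorov and Ostrand, and the lemma is a form of Meyerovitch's upper bound for the dynamical dimension of a cubical shift \cite{Mey26}.

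\begin{lemma}
\label{cover-lemma}
Let $f_1, \ldots, f_d \colon X \to [0,1]$ be continuous, let $F \subset G$ be finite and let $\delta > 0$. There is an open cover $\cV$ of $X$ such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item for all $g \in F$ and $1 \le i \le d$, the function $x \mapsto f_i(gx)$ oscillates by less than $\delta$ on each member of $\cV$,
\item for every $\mu \in M_G(X)$,
$$\int_X \ord(\cV,x)\, d\mu(x) \le \sum_{i=1}^d \mu(\{0 < f_i < 1\}) \le d.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $M > 4/\delta$. Choose pairwise disjoint nondegenerate closed intervals
$$I_{g,k} \subset \left(\tfrac{k-1}{M}, \tfrac{k}{M}\right), \qquad g \in F, \quad 1 \le k \le M,$$
and put $I_g = \bigcup_k I_{g,k}$. Let $s_g \colon [0,1] \to [0,M]$ be the continuous function which vanishes at $0$, increases linearly by $1$ on each $I_{g,k}$, and is locally constant elsewhere. Then $\abs{s_g(t) - Mt} \le 1$ for all $t$, and $s_g(t)$ is an integer when $t \notin I_g$. Define
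$$\Phi \colon X \to [0,M]^{F \times \{1, \ldots, d\}}, \qquad \Phi(x)_{g,i} = s_g(f_i(gx)).$$
Triangulate the target so that the vertices are the integer points and every face of every unit cube is a subcomplex (the Freudenthal triangulation has these properties). Let $\cV$ consist of the preimages under $\Phi$ of the open stars of the vertices.

If $\Phi(x)$ lies in the star of a vertex $v$, then $\abs{\Phi(x)_{g,i} - v_{g,i}} \le 1$, and hence $\abs{f_i(gx) - v_{g,i}/M} \le 2/M$. This gives (1). A point with exactly $r$ non-integer coordinates lies in an $r$-dimensional face of a unit cube, so it belongs to at most $r+1$ open stars. Therefore
$$\ord(\cV, x) \le \sum_{i=1}^d \sum_{g \in F} \mathbf{1}_{I_g}(f_i(gx)).$$
By invariance of $\mu$, the integral of the right-hand side equals $\sum_i \sum_g \mu(f_i^{-1}(I_g))$. The sets $I_g$ are pairwise disjoint subsets of $(0,1)$, so (2) follows.
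\end{proof}

Suppose that the translates of $f_1, \ldots, f_d$ separate the points of $X$. Then any given open cover is refined by $\cV$ once $F$ is large and $\delta$ is small, and so
\begin{equation}
\label{upper-bound}
\Ddim(X) \le \sup_{\mu \in M_G(X)} \sum_{i=1}^d \mu(\{0 < f_i < 1\}).
\end{equation}

Mean dimension is governed by the maximum of the order, whereas Lemma \ref{cover-lemma} controls its average. By Markov's inequality, the points at which the order is comparable to $\abs{F}$ are rare, and we delete them.

\begin{proof}[Proof of Theorem \ref{DeletionThm}]
Let $f_1, f_2, \ldots \colon X \to [0,1]$ be continuous functions which separate points. Since $G$ is infinite, it has a F{\o}lner sequence $(F_n)$ with $\abs{F_n} \ge 2^n n^2/\eps$. Let $\cV_n$ be the cover given by Lemma \ref{cover-lemma} for the functions $f_1, \ldots, f_n$, the set $F_n$ and $\delta = 1/n$. The set
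$$U_n = \left\{x \in X \colon \ord(\cV_n, x) > \abs{F_n}/n\right\}$$
is open, and for every $\mu \in M_G(X)$ we have
$$\mu(U_n) \le \frac{n}{\abs{F_n}} \int_X \ord(\cV_n, x)\, d\mu(x) \le \frac{n^2}{\abs{F_n}} \le \frac{\eps}{2^n}.$$
Hence $U = \bigcup_{n \ge 1} U_n$ is an open set with $\capa(U) \le \eps$.

Put $Y = X \setminus \bigcup_{g \in G} gU$, suppose that $Y$ is nonempty, and let $\cU$ be an open cover of $Y$. By compactness, for all large $n$ every subset of $Y$ on which $f_1, \ldots, f_n$ oscillate by less than $1/n$ is contained in a member of $\cU$. This applies to the sets $g(V \cap Y)$ with $V \in \cV_n$ and $g \in F_n$. Thus for all large $n$ the restriction of $\cV_n$ to $Y$ refines $\cU^{F_n}$. Its order is at most $\abs{F_n}/n$ at every point, because $Y$ is disjoint from $U_n$. It follows that $\mdim(Y) = 0$.
\end{proof}

From now on $G = \Zb$. We need to know that small capacity can replace separation in the definition of the marker property. The function $h$ in the next proof is the one used by Lindenstrauss for his topological Rokhlin lemma \cite{Lin99}; see also \cite{Gut15}.

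\begin{lemma}
\label{marker-lemma}
If some open set $W$ with $\capa(W) < \frac{1}{4N}$ meets every orbit, then some $N$-separated open set meets every orbit.
\end{lemma}

\begin{proof}
By Remark \ref{compactness-remark}(b) there are a closed set $K \subset W$ and an integer $L$ with $X = \bigcup_{j=0}^L T^{-j}K$. Choose a continuous function $\varphi \colon X \to [0,1]$ which equals $1$ on $K$ and whose closed support $C$ lies in $W$. Put
$$h(x) = \sum_{j \ge 0} \prod_{i=0}^j \left(1 - \varphi(T^ix)\right).$$
The terms with $j \ge L$ vanish, so $h$ is continuous. It satisfies $h(x) = (1-\varphi(x))(1 + h(Tx))$, and therefore
\begin{equation}
\label{countdown}
h(Tx) = h(x) - 1 \qquad \text{for all } x \notin C.
\end{equation}
Let
$$A = \left(\left(-\tfrac13, \tfrac13\right) \cup \left(N + \tfrac16, N + \tfrac56\right)\right) + 3N\Zb \subset \Rb.$$
Then $A + \Zb = \Rb$. An integer which is a difference of two points of $A$ is congruent to $0$, $\pm N$ or $\pm(N+1)$ modulo $3N$, so it is none of $1, \ldots, N-1$. By \eqref{countdown}, the open set
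$$W' = \left\{x \in X \colon h(x) \in A \text{ and } T^jx \notin C \text{ for } 0 \le j < N\right\}$$
is $N$-separated.

Every orbit contains $4N$ consecutive points outside $C$. Indeed, otherwise its closure would be contained in the closed set $\bigcup_{j=0}^{4N-1} T^{-j}C$, and an invariant probability measure on this closure would give $C$ mass at least $\frac{1}{4N}$. Let $x, Tx, \ldots, T^{4N-1}x$ be such points. Then $h(T^jx) = h(x) - j$ for $0 \le j < 3N$. One of these $3N$ numbers lies in $A$, and the corresponding point lies in $W'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The marker property passes to subsystems. Hence (i) implies (iv), and Theorem \ref{Mey-thm} shows that (i) implies (ii) and that (ii) implies (iii).

Assume that (iii) or (iv) holds, and fix an integer $n \ge 1$. Let $U$ be given by Theorem \ref{DeletionThm} for $\eps = 1/n$, and put $Y = X \setminus \bigcup_j T^jU$. We claim that there is a closed set $K \subset Y$ which meets every orbit in $Y$ and has mass at most $1/n$ for every invariant probability measure on $Y$. This is trivial if $Y$ is empty, so suppose that $Y$ is a subsystem of mean dimension zero.

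If (iv) holds, then $Y$ has an $n$-separated relatively open subset which meets each of its orbits, and we obtain $K$ from Remark \ref{compactness-remark}(b).

If (iii) holds, then $Y$ is aperiodic and has the small boundary property. Working inside $Y$, we can therefore cover it by $n$-separated open sets $V_1, \ldots, V_m$ whose boundaries have capacity zero. Define recursively
$$W_i = V_i \setminus \bigcup_{l < i} \bigcup_{\abs{j} < n} T^j\overline{W_l}.$$
The union of the $W_i$ is open and $n$-separated. Its boundary is contained in finitely many translates of the sets $\partial V_i$, so its closure $K$ has capacity at most $1/n$. Every point of $V_i$ lies either in $W_i$ or in a translate of some $\overline{W_l}$, so $K$ meets every orbit in $Y$. The claim is proved.

The restriction to $Y$ of an invariant measure on $X$ is invariant, so $K$ has capacity at most $1/n$ in $X$ as well. By Remark \ref{compactness-remark}(a) it has an open neighbourhood $W \subset X$ with $\capa(W) < 2/n$. An orbit which misses $U$ lies in $Y$ and so meets $W$. Thus $U \cup W$ is an open set of capacity less than $3/n$ which meets every orbit. Taking $n = 12N$ and applying Lemma \ref{marker-lemma} for every $N$, we obtain (i).
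\end{proof}

\begin{proof}[Proof of Corollary \ref{GapCor}]
By Theorem \ref{MainThm} there is a subsystem $Y$ of mean dimension zero without the small boundary property. Then $\Ddim(Y) > 0$ by Theorem \ref{Mey-thm}, and $\Ddim(Y) \le \Ddim(X) < \infty$.
\end{proof}

For Theorem \ref{ValuesThm} we need an obstruction to markers which can take large values.

\begin{definition}
Let $\nu(X)$ be the least integer $m \ge 0$ for which there is a continuous map $X \to \Rb^m$ that is nonconstant on every orbit. We put $\nu(X) = \infty$ if there is no such $m$, and $\nu(\emptyset) = 0$.
\end{definition}

\begin{lemma}
\label{deletion-lemma}
If $\nu(X) \ge 2$, then $X$ has a subsystem $Y$ with $\mdim(Y) = 0$ and $\nu(Y) \ge \nu(X) - 1$.
\end{lemma}

\begin{proof}
Let $U$ be given by Theorem \ref{DeletionThm} for $\eps = 1/2$, and put $Y = X \setminus \bigcup_j T^jU$. The function $\varphi(x) = \dist(x, X \setminus U)$ is nonconstant on every orbit which meets $U$. Indeed, otherwise the closure of that orbit would lie in $U$ and would force $\capa(U) = 1$. Suppose that $f \colon Y \to \Rb^m$ is continuous and nonconstant on every orbit in $Y$, and extend it continuously to $X$. Then $(f, \varphi)$ is nonconstant on every orbit in $X$. Hence $\nu(X) \le \nu(Y) + 1$, and in particular $Y$ is nonempty.
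\end{proof}

\begin{lemma}
\label{lower-bound-lemma}
If $X$ is aperiodic, then $\Ddim(X) \ge \nu(X) - 1$.
\end{lemma}

\begin{proof}
It suffices to show that $\nu(X) \le m$ for every integer $m > \Ddim(X)$. Choose $N$ with $\Ddim(X) < m(1 - 1/N)$. By aperiodicity $X$ has an open cover by $N$-separated sets, and we may refine it to an open cover $\cV$ such that
\begin{equation}
\label{small-order}
N \int_X \ord(\cV, x)\, d\mu(x) < m(N-1)
\end{equation}
for every invariant probability measure $\mu$.

Call a tuple $p = (p_V)_{V \in \cV}$ of points of $\Rb^m$ \emph{exceptional} if there are pairwise disjoint nonempty sets $S_1, \ldots, S_N \subset \cV$ with $\sum_j (\abs{S_j} - 1) < m(N-1)$, and a point $y \in \Rb^m$ which for every $j$ is a convex combination of the points $p_V$, $V \in S_j$, with positive coefficients. Fix such sets $S_j$ and pick $V_j \in S_j$. Solving for the points $p_{V_j}$ expresses $p$ as a smooth function of $y$, of the coefficients, and of the remaining points $p_V$. The number of these parameters is
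$$m + \sum_{j=1}^N (\abs{S_j} - 1) + m(\abs{\cV} - N) < m\abs{\cV}.$$
So the exceptional tuples form a null set, and we may fix a tuple $p$ which is not exceptional.

Let $(\rho_V)$ be a partition of unity subordinate to $\cV$ and put $f = \sum_V \rho_V p_V$. Suppose that $f$ is constant on some orbit, and hence on its closure $K$. For $x \in K$ the sets $S_j = \{V \colon \rho_V(T^jx) > 0\}$, $1 \le j \le N$, are pairwise disjoint, because the members of $\cV$ are $N$-separated. Since $p$ is not exceptional,
$$\sum_{j=1}^N \ord(\cV, T^jx) \ge \sum_{j=1}^N (\abs{S_j} - 1) \ge m(N-1).$$
Integrating against an invariant probability measure on $K$ contradicts \eqref{small-order}.
\end{proof}

Next we exhibit aperiodic subshifts with large $\nu$. The method, which applies a Borsuk--Ulam theorem to the points of large prime period in approximating systems, is that of \cite{TsuTsuYos22} and \cite{Shi23}. We exclude periodic points by restricting the spectrum of the sequences; band-limited signals were brought into mean dimension theory in \cite{GutTsu20}. The topological input is the following case of Dold's theorem \cite{Dol83}. Let $p$ be a prime, and let $E$ and $E'$ be finite-dimensional orthogonal representations of $\Zb/p\Zb$ without nonzero fixed vectors. If $\dim E > \dim E'$, then every continuous equivariant map from a sphere centred at the origin of $E$ to $E'$ has a zero.

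\begin{lemma}
\label{example-lemma}
For every $d \ge 3$ the shift $(S^{d-1})^\Zb$ has an aperiodic subsystem $B$ with $\nu(B) \ge d-1$.
\end{lemma}

\begin{proof}
Enumerate the rational points of $\Rb/\Zb$ as $r_1 = 0, r_2, r_3, \ldots$, and choose open arcs $J_l \ni r_l$ with $\sum_l \abs{J_l} \le \frac{1}{4d}$. Choose $\psi_l \in \ell^1(\Zb)$ whose Fourier transform $\hat\psi_l(\theta) = \sum_t \psi_l(t)e^{-2\pi i t\theta}$ equals $1$ at $r_l$ and vanishes outside $J_l$. The sets
$$B_k = \left\{x \in (S^{d-1})^\Zb \colon \psi_l * x = 0 \text{ for all } l \le k\right\}$$
are closed, invariant and decreasing. Put $B = \bigcap_k B_k$.

A periodic sequence is a finite sum $x(t) = \sum_\theta c_\theta e^{2\pi i t\theta}$ over rational $\theta \in \Rb/\Zb$, and for such a sequence
$$(\psi_l * x)(t) = \sum_\theta \hat\psi_l(\theta) c_\theta e^{2\pi i t\theta}.$$
If $x$ were in $B$, then $c_{r_l}$ would vanish for every $l$ and $x$ would be zero. So $B$ has no periodic points.

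Let $f \colon B \to \Rb^{d-2}$ be continuous, and extend it continuously to $(\Rb^d)^\Zb$. We shall find an orbit in $B$ on which $f$ is constant, which will also show that $B$ is nonempty. Fix $k$ and a prime $p > 4dk$. Let $\Theta$ be the set of $\theta \in \frac1p\Zb/\Zb$ such that neither $\theta$ nor $-\theta$ lies in $J_1 \cup \cdots \cup J_k$. Let $E$ be the space of $p$-periodic sequences in $\Rb^d$ whose coefficients $c_\theta$ vanish outside $\Theta$. Then $\psi_l * x = 0$ for $x \in E$ and $l \le k$, and
$$\dim E = d\abs{\Theta} \ge d\Big(p - 2\sum_{l \le k} (p\abs{J_l} + 1)\Big) \ge \left(d - \tfrac12\right)p - 2dk > (d-1)p.$$
The shift makes $E$ a representation of $\Zb/p\Zb$, which has no nonzero fixed vectors because $0 \notin \Theta$. Let $E'$ be the orthogonal complement of the constants in $(\Rb^{d-1})^{\Zb/p\Zb}$, so that $\dim E' = (d-1)(p-1) < \dim E$. On the sphere $\{x \in E \colon \sum_{t=0}^{p-1} \abs{x(t)}^2 = p\}$ consider the map
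$$x \mapsto \big(f(T^tx), \abs{x(t)}^2\big)_{t \in \Zb/p\Zb}$$
followed by the orthogonal projection onto $E'$. The composition is equivariant, so it vanishes at some point $x_k$. Then $\abs{x_k(t)} = 1$ for all $t$, so $x_k \in B_k$, and $f$ is constant on the orbit of $x_k$. Any limit point of $(x_k)$ lies in $B$, and $f$ is constant on its orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ValuesThm}]
Let $d \ge 4$ and embed $S^{d-1}$ into $[0,1]^d$. Lemmas \ref{example-lemma} and \ref{deletion-lemma} give an aperiodic subsystem $X_d \subset ([0,1]^d)^\Zb$ with $\mdim(X_d) = 0$ and $\nu(X_d) \ge d-2$. By Lemma \ref{lower-bound-lemma}, $\Ddim(X_d) \ge d-3$. If $X_d$ embeds into $([0,1]^m)^\Zb$, then the zeroth coordinate of the embedding is nonconstant on every orbit, since $X_d$ has no fixed points. Hence $m \ge d-2$, and the first assertion is proved.

Write $\Omega$ for the group of $2$-adic integers with the map $\omega \mapsto \omega + 1$. We next construct an aperiodic system $Z$ with $\mdim(Z) = 0$ and $\Ddim(Z) = b$. For $b = 0$ take $Z = \Omega$. For $b > 0$ put $d_k = \lfloor 2^kb \rfloor$ if $b$ is finite and $d_k = k2^k$ otherwise. We consider only the indices $k \ge 1$ with $d_k \ge 4$. Let $Z_k = X_{d_k} \times \{0, \ldots, 2^k - 1\}$, with the homeomorphism
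$$S(x,j) = \begin{cases} (x, j+1) & \text{if } j < 2^k - 1, \\ (Tx, 0) & \text{if } j = 2^k-1. \end{cases}$$
This system is aperiodic. The system $(Z_k, S^{2^k})$ is a disjoint union of $2^k$ copies of $X_{d_k}$, and passing to the $n$-th power multiplies mean dimension by $n$ \cite{LinWei00}. So $\mdim(Z_k) = 0$. We claim that
\begin{equation}
\label{tower-bounds}
\frac{d_k - 3}{2^k} \le \Ddim(Z_k) \le \frac{d_k}{2^k}.
\end{equation}
For the lower bound, let $\cU$ be an open cover of $X_{d_k}$ and let $\cV$ refine its pullback to $Z_k$. The restriction $\cV_0$ of $\cV$ to the base $X_{d_k} \times \{0\}$ refines $\cU$. If $\mu$ is an invariant probability measure on $X_{d_k}$, then its product with the uniform measure is $S$-invariant, and the integral of $\ord(\cV, \cdot)$ against this product is at least $2^{-k}\int \ord(\cV_0, x)\, d\mu(x)$. Thus $\Ddim(Z_k) \ge 2^{-k}\Ddim(X_{d_k})$. For the upper bound, apply \eqref{upper-bound} to the indicator function of the base together with the $d_k$ coordinates of $x(0)$, regarded as functions on the base and extended by zero. Their translates separate points, and the base has mass $2^{-k}$ for every invariant probability measure.

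Let $P = \bigsqcup_k Z_k$, let $P \cup \{\infty\}$ be its one-point compactification, and define $\ell \colon P \to \Omega$ by $\ell(x,j) = j$. The set
$$Z = \{(z, \ell(z)) \colon z \in P\} \cup (\{\infty\} \times \Omega)$$
is closed in $(P \cup \{\infty\}) \times \Omega$. Let $\Zb$ act on the copy of $P$ by $S$ and on the copy of $\Omega$ by adding $1$. Since $\ell(Sz) \equiv \ell(z) + 1 \pmod{2^k}$ for $z \in Z_k$, this defines an aperiodic homeomorphism of $Z$. The residue of the second coordinate modulo $2^k$ splits the clopen invariant set $R_k = Z \setminus \bigcup_{l < k} Z_l$ into $2^k$ clopen pieces which are permuted cyclically. The diameters of these pieces tend to zero as $k \to \infty$. Given an open cover $\cU$ of $Z$, for large $k$ they therefore form a cover of $R_k$ of order zero which refines $\cU^F$ for every finite $F$. Together with \eqref{tower-bounds}, this gives
$$\mdim(Z) = \sup_k \mdim(Z_k) = 0 \quad \text{and} \quad \Ddim(Z) = \sup_k \Ddim(Z_k) = b.$$

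Finally, for every $a \in [0,\infty]$ there is a system of mean dimension $a$ \cite{CooKri05}. Its product $Q_a$ with $\Omega$ still has mean dimension $a$, and it has the marker property. So $\Ddim(Q_a) = a$ by Theorem \ref{Mey-thm}. For $a \le b$ the system $Z \sqcup Q_a$ is aperiodic, with mean dimension $a$ and dynamical dimension $b$.
\end{proof}

\begin{remark}
\label{enlarge-remark}
Let $X$ be any aperiodic system and put $b = \Ddim(X)$. Then both invariants of $X \sqcup Q_b$ are equal to $b$. So the equality of the two invariants for a single system places no restriction on its subsystems beyond a bound on their dimension, and condition (ii) of Theorem \ref{MainThm} cannot be imposed on $X$ alone.
\end{remark}

\begin{remark}
For $b = \infty$ the system $Z$ is aperiodic, has mean dimension zero, and by \eqref{upper-bound} embeds into no cubical shift. The existence of such systems is due to Dranishnikov and Levin \cite{DraLev25}. Their example has the additional property of being an isometry, which our construction does not provide, but here Dold's theorem takes the place of the Sullivan conjecture.
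\end{remark}

\end{document}
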